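\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\mathtt L}
\newcommand{\tR}{\mathtt R}
\newcommand{\tS}{\mathtt S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\title{Selection of measures at temperature zero\\ for locally constant potentials on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a full shift over $\Z^d$, $d\ge2$, the equilibrium states of a locally constant potential can diverge as the temperature goes to zero. We prove that this never happens when the potential has finitely many ground states and satisfies the Peierls condition, and we identify the limit. A ground state is selected if and only if its formal low temperature series is maximal. In particular, ground states whose maximal series agree to all orders coexist exactly at every low temperature. No symmetry is assumed and the series are not assumed to converge: the proof is a quasi-analyticity argument at complex temperature.

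Two examples mark the limits of this result. Without the Peierls condition, convergence can fail even if there are only finitely many ergodic maximizing measures, all carried by fixed points. With it, the selected set cannot be computed by an algorithm, even for potentials with two maxima.

\medskip\noindent
{\bf Keywords:} selection of measures, zero temperature limit, ergodic optimization, Pirogov--Sinai theory, quasi-analyticity.
\end{abstract}

\section{Introduction}

\subsection{Maximizing measures and the selection problem}

Let $\sigma$ be the shift action of $\Z^d$ on $\Sigma=\mathcal A^{\Z^d}$, where $\mathcal A$ is finite, and let $A:\Sigma\to\mathbb R$ be continuous. An invariant probability measure is \emph{maximizing} if it maximizes $\int A\,d\mu$. It is an \emph{equilibrium state} at inverse temperature $\beta$ if it maximizes $h(\mu)+\beta\int A\,d\mu$, and this maximum is the \emph{pressure}. As $\beta\to\infty$, equilibrium states accumulate on maximizing measures. The selection problem asks whether they converge, and to which ones.

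Baraviera, Leplaideur and Lopes \cite{BLL} solved this problem for a family of one-dimensional potentials maximized at two fixed points. They found that the shape of the potential near its maxima does not decide the matter, and that estimates at the exponential scale do not suffice. They doubted that a general theory of selection could be built.

In dimension one such a theory exists for locally constant potentials. The limit always exists, by a theorem of Br\'emont \cite{Br}; other proofs and descriptions of the limit are in \cite{Le,CGU,JP}. For potentials of infinite range it may fail to exist \cite{CH,CR,BGT}, as it may for continuous spins \cite{ER}.

In higher dimension Br\'emont's theorem is false. Chazottes and Hochman \cite{CH} gave a locally constant counterexample for $d\ge3$, and counterexamples for $d=2$ followed in \cite{CS,BBDT}. Gayral, Sablik and Taati \cite{GST} then showed that very general sets of accumulation points occur. These constructions rely on aperiodic tilings. They leave open the situation of \cite{BLL}, in which finitely many periodic configurations compete.

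For that situation there is the theory of Pirogov and Sinai \cite{PS,Za}, which applies under the Peierls condition. At each low temperature it singles out a set of stable ground states, and these give all the ergodic equilibrium states. It does not say that this set stops changing as $\beta\to\infty$. Each ground state has a formal low temperature series, and a ground state whose series is beaten at some finite order is eventually unstable (see Slawny \cite{Sl} and Bricmont and Slawny \cite{BS}). This settles the problem when the remaining ground states are related by symmetries. In general, however, several of them may tie to all orders, and corrections invisible to the series might favour each of them in turn. We show that there are no such corrections. We know of no earlier proof of this fact.

\subsection{Statement of the results}

From now on $d\ge2$ and $A$ is locally constant. Let $\G\subset\Sigma$ be a non-empty finite invariant set, on all of whose orbits $A$ has the same mean. Choose $\ell$ such that $\ell\Z^d$ fixes every element of $\G$ and $A$ depends only on the coordinates in $[-\ell,\ell]^d$. Cut $\Z^d$ into cubes of side $\ell$, called \emph{cells}. A cell is \emph{correct} for $\omega$ if $\omega$ agrees with a single element of $\G$ on this cell and on all the cells touching it. If $\omega$ differs from some $q\in\G$ at finitely many sites, put
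$$H(\omega)=\sum_{i\in\Z^d}\bigl(A(\sigma^iq)-A(\sigma^i\omega)\bigr).$$

\begin{definition}
The potential $A$ satisfies the \emph{Peierls condition}, with set of ground states $\G$, if for some such $\ell$ and some $\rho>0$ we have, for all these $\omega$,
$$H(\omega)\ge\rho\cdot\#\{\text{incorrect cells of }\omega\}.$$
\end{definition}

The condition holds whenever the subshift
$$\Sigma_{\max}(A)=\{\omega:\ A(\sigma^i\omega)=\max A\text{ for all }i\}$$
is finite and non-empty, with $\G=\Sigma_{\max}(A)$ \cite{HS}. Indeed, by compactness every incorrect cell then lies within a bounded distance of a site $i$ with $A(\sigma^i\omega)<\max A$.

Let $\Lambda_n$ be a cube made of $n^d$ cells. The sum of $e^{-\beta H(\omega)}$ over the configurations equal to $q$ outside $\Lambda_n$ is a finite exponential sum with constant term $1$. Expand its logarithm formally and divide by $n^d$. Each coefficient converges as $n\to\infty$ (Lemma \ref{lem-expansion}), and this defines the \emph{low temperature series}
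$$\widehat P_q=\sum_{E>0}p_q(E)\,e^{-\beta E}.$$
Only finitely many exponents lie below any given bound. We write $\widehat P_q>\widehat P_j$ if $p_q(E)>p_j(E)$ at the least $E$ where the coefficients differ. A ground state is \emph{dominant} if its series is maximal for this total order. Let $\D\subset\G$ be the set of dominant ground states.

\medskip\noindent
{\bf Theorem A.} {\it Let $d\ge2$ and let $A$ be a locally constant potential satisfying the Peierls condition. Then $\D$ is shift invariant, and there is $\beta_0$ such that:
\begin{enumerate}
\item for $\beta>\beta_0$, there is one ergodic equilibrium state $\mu_{O,\beta}$ for each orbit $O\subset\D$, these measures are distinct, and there are no others;
\item as $\beta\to\infty$, $\mu_{O,\beta}$ converges to the invariant probability measure on $O$;
\item the pressure is real analytic on $(\beta_0,\infty)$.
\end{enumerate}}

Thus the simplex of equilibrium states converges to the simplex of invariant measures on $\D$, and phase transitions do not accumulate at temperature zero. For instance, suppose that $\Sigma_{\max}(A)$ consists of two fixed points $0$ and $1$. If $\widehat P_0>\widehat P_1$, the equilibrium state is eventually unique and tends to $\delta_0$. If $\widehat P_0<\widehat P_1$, it tends to $\delta_1$. If $\widehat P_0=\widehat P_1$, two phases coexist for every large $\beta$, and they tend to $\delta_0$ and $\delta_1$.

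Pechersky \cite{Pe} showed that a potential with finitely many periodic ground states need not satisfy the Peierls condition. Our second result shows that finiteness alone does not give convergence.

\medskip\noindent
{\bf Theorem B.} {\it There is a locally constant potential on a full shift over $\Z^2$ with exactly six ergodic maximizing measures, all of them Dirac measures at fixed points, such that no family $(\mu_\beta)_{\beta>0}$ of equilibrium states converges as $\beta\to\infty$.}

\medskip
The third result shows that the rule in Theorem A cannot be replaced by a finite computation.

\medskip\noindent
{\bf Theorem C.} {\it No algorithm decides, given an integer-valued locally constant potential on a full shift over $\Z^2$ for which $\Sigma_{\max}(A)$ consists of two fixed points, whether one or both of them are selected.}

\medskip
In particular, no computable function of $A$ bounds the order at which a tie is broken. A different problem, that of deciding whether the equilibrium states diverge, was shown to be undecidable in \cite{GST}.

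\subsection{Notation and plan of the proof}

We let $\beta$ be complex and always write $x=\Re\beta$. Distances, adjacency and connectedness in $\Z^d$ refer to the $\ell^\infty$ norm unless stated otherwise. For a finite set $\Lambda$, $\partial\Lambda$ is the set of its sites adjacent to the complement. The letter $C$ denotes constants that may change from line to line.

In Section \ref{sec-contours} we attach to each ground state a truncated pressure $P_q(\beta)$, with asymptotic expansion $\widehat P_q$. These functions are not known to be holomorphic. But where $\Re P_q$ is within $1/N$ of the largest $\Re P_j$, the function $P_q$ is within $e^{-cNx}$ of a holomorphic function. The tools in that section are classical.

Section \ref{sec-flat} is the core of the paper. We prove that the functions $P_q$, $q\in\D$, are equal. The obstacle comes from the non-dominant ground states. One that loses at order $e^{-\beta E}$ on the real axis wins when $\Im\beta=\pi/E$, so we cannot work in a half-plane. (This is related to the droplet singularity of Isakov \cite{Is}.) We work instead in a finite sequence of narrower and narrower strips. In each strip we gain just enough decay to enter the next one.

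In Section \ref{sec-end} we finish the proof of Theorem A. Theorems B and C are proved in Sections \ref{sec-B} and \ref{sec-C}.

\section{Exponential asymptotics for the truncated pressures}\label{sec-contours}

\subsection{Contours}

We regard each cell as a single site. The ground states become constant configurations, and $H$ becomes a sum of site energies, each depending on the sites at distance at most $1$ and vanishing at correct sites. We recall the standard contour description; see \cite[Chapter 7]{FV}.

A \emph{contour} $\gamma$ is a finite connected component of the set of incorrect sites of a configuration, together with the letters on it. Its number of sites is $|\gamma|$. Each component of the complement of $\gamma$ carries a ground state, namely the one seen on its sites adjacent to $\gamma$. We call $\gamma$ a \emph{$q$-contour} if the unbounded component carries $q$. Let $\Int_j\gamma$ be the union of the bounded components carrying $j$, let $\Int\gamma=\bigcup_j\Int_j\gamma$, and let $V(\gamma)=\gamma\cup\Int\gamma$. The total energy $E(\gamma)$ of the sites of $\gamma$ depends only on $\gamma$, and $E(\gamma)\ge\rho|\gamma|$ by the Peierls condition. We have
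\begin{equation}\label{eq-geom}
\diam\gamma<|\gamma|,\qquad|\Int\gamma|\le|\gamma|\diam\gamma,\qquad\sum_j|\partial\Int_j\gamma|\le3^d|\gamma|.
\end{equation}

We say that $\gamma$ is \emph{in} $\Lambda$ if $V(\gamma)$ is at distance more than $1$ from the complement of $\Lambda$. Two contours are \emph{compatible} if they are at distance more than $1$, and \emph{mutually external} if the same holds for the sets $V(\gamma)$. Let $Z_q(\Lambda)$ be the sum of $e^{-\beta H(\omega)}$ over the configurations that equal $q$ far away and have all their contours in $\Lambda$. The sum used to define $\widehat P_q$ is $Z_q(\Lambda)$ for the cube $\Lambda_n$ enlarged by two layers. Sorting configurations by their outermost contours gives
\begin{equation}\label{eq-rec}
Z_q(\Lambda)=\sum_\Gamma\prod_{\gamma\in\Gamma}\Bigl(e^{-\beta E(\gamma)}\prod_jZ_j(\Int_j\gamma)\Bigr),
\end{equation}
where $\Gamma$ runs over the families of mutually external $q$-contours in $\Lambda$.

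For a weight $k$ on $q$-contours, let $\Xi(\Lambda;k)$ be the sum of $\prod k(\gamma)$ over the compatible families of $q$-contours in $\Lambda$. Put
$$K(\gamma)=e^{-\beta E(\gamma)}\prod_j\frac{Z_j(\Int_j\gamma)}{Z_q(\Int_j\gamma)}.$$
Iterating \eqref{eq-rec} gives $Z_q(\Lambda)=\Xi(\Lambda;K)$, provided that the denominators do not vanish for the contours in $\Lambda$. As an identity of formal series this always holds.

We use the cluster expansion in the following form \cite{KP}, \cite[Chapters 5 and 7]{FV}.

\medskip\noindent
{\bf Cluster expansion.} {\it There is $\tau_0$ with the following property. Let $k$ be a translation invariant complex weight with $|k(\gamma)|\le e^{-\tau|\gamma|}$, where $\tau\ge\tau_0$. Then $\Xi(\Lambda;k)\ne0$, and $\log\Xi(\Lambda;k)$ is an absolutely convergent sum, over the clusters of contours in $\Lambda$, of monomials in $k$ with rational coefficients. Let $\Pi(k)$ be the same sum over all clusters modulo translation. Then
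\begin{equation}\label{eq-surface}
\bigl|\log\Xi(\Lambda;k)-\Pi(k)|\Lambda|\bigr|\le\tfrac14|\partial\Lambda|,
\end{equation}
and the absolute values of the terms of $\Pi(k)$ whose contours have total size at least $n$ add up to at most $e^{-\tau n/2}$.}

\subsection{Stable contours}

Put $c=\rho/4$. We assume that $x>x_0$, where $x_0$ is a large constant with $\rho x_0/2\ge\tau_0$ and $cx_0\ge2$.

\begin{definition}
A contour $\gamma$ is \emph{stable} at $\beta$ if $K(\gamma)$ is defined and $|K(\gamma)|\le e^{-\rho x|\gamma|/2}$. The \emph{truncated pressure} $P_q(\beta)$ is $\Pi(k)$ for the weight $k$ equal to $K$ on stable $q$-contours and to $0$ on the others. We put
$$M=\max_{j\in\G}\Re P_j,\qquad a_q=M-\Re P_q\ge0.$$
\end{definition}

Thus $|P_q|\le e^{-cx}$, and discarding contours of size at least $n$ changes $P_q$ by at most $e^{-cnx}$. The next lemma is due to Zahradn\'{\i}k \cite{Za} for real weights and to Borgs and Imbrie \cite{BI} for complex weights. We include their argument.

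\begin{lemma}\label{lem-stable}
If $x_0$ is large enough, then for $x>x_0$ and every $q\in\G$:
\begin{enumerate}
\item[(i)] every $q$-contour with $a_q\diam\gamma\le1$ is stable;
\item[(ii)] $|Z_q(\Lambda)|\le e^{M|\Lambda|+|\partial\Lambda|}$ for every finite $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a $q$-contour \emph{small} if $a_q\diam\gamma\le1$, and \emph{large} otherwise. We prove both statements together, for all $q$, by induction on $|V(\gamma)|$ and $|\Lambda|$.

(i) If $\gamma$ is small, the $q$-contours in $\Int\gamma$ are small, hence stable. So \eqref{eq-surface} bounds $|Z_q(\Int_j\gamma)|$ from below, while (ii) bounds $|Z_j(\Int_j\gamma)|$ from above. With \eqref{eq-geom} we get
$$|K(\gamma)|\le\exp\bigl(-\rho x|\gamma|+a_q|\Int\gamma|+2\cdot3^d|\gamma|\bigr)\le e^{-\rho x|\gamma|/2}.$$

(ii) If $a_q=0$, all the $q$-contours in $\Lambda$ are stable and \eqref{eq-surface} applies. Suppose that $a_q>0$. Let $k_s$ be the restriction of $K$ to the contours that are both small and stable. Large contours have size more than $1/a_q$, and $e^{-cx/a_q}\le a_q/2$. Hence $\Re\Pi(k_s)\le M-a_q/2$.

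In \eqref{eq-rec}, fix the family $\Gamma$ of large outermost contours and sum over the small ones. This produces the factor $\Xi(\Lambda_\Gamma;k_s)$, where $\Lambda_\Gamma=\Lambda\setminus\bigcup_{\gamma\in\Gamma}V(\gamma)$. By \eqref{eq-surface} and the induction hypothesis,
\begin{equation}\label{eq-large}
|Z_q(\Lambda)|\,e^{-M|\Lambda|}\le e^{|\partial\Lambda|/4}\sum_\Gamma e^{-a_q|\Lambda_\Gamma|/2}\prod_{\gamma\in\Gamma}e^{-(\rho x-C)|\gamma|},
\end{equation}
where $C$ depends only on $d$.

Now let $\tilde k(\gamma)=e^{-\rho x|\gamma|/2}$ on large contours and $\tilde k=0$ on small ones. Then $\Pi(\tilde k)\le\min(1,a_q/2)$, and
$$\Xi(\Lambda;\tilde k)=\sum_\Gamma\prod_{\gamma\in\Gamma}\tilde k(\gamma)\,\Xi(\Int\gamma;\tilde k).$$
Applying \eqref{eq-surface} on both sides gives
$$\sum_\Gamma e^{-a_q|\Lambda_\Gamma|/2}\prod_{\gamma\in\Gamma}e^{-(\rho x/2+C)|\gamma|}\le e^{|\partial\Lambda|/4}.$$
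For large $x_0$ this also bounds the sum in \eqref{eq-large}.
\end{proof}

\subsection{Two properties of the truncated pressures}

\begin{lemma}\label{lem-holo}
Let $N\ge1$, and suppose that $a_q\le1/N$ on an open set $U\subset\{x>x_0\}$. Then there is a holomorphic function $F$ on $U$ with $|P_q-F|\le e^{-cNx}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-stable}, all $q$-contours of size at most $N$ are stable throughout $U$. Their weights are quotients of exponential sums with non-vanishing denominators, so they are holomorphic on $U$. Take $F=\Pi(K\mathbf 1_{|\gamma|\le N})$, whose defining series converges uniformly.
\end{proof}

\begin{lemma}\label{lem-expansion}
The series $\widehat P_q$ is well defined. Its coefficients are real, and its exponents form a locally finite subset of $[\rho,\infty)$. For every $T>0$,
$$P_q(\beta)=\sum_{E<T}p_q(E)e^{-\beta E}+O(e^{-Tx})\qquad(x\to\infty),$$
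uniformly in $\Im\beta$.
\end{lemma}

\begin{proof}
Since $E(\gamma)\ge\rho|\gamma|$, the contour energies generate a locally finite additive semigroup in $[\rho,\infty)$. Each $K(\gamma)$ is $e^{-\beta E(\gamma)}$ times a quotient of exponential sums with constant term $1$. So it has an expansion with exponents in this semigroup, starting at $E(\gamma)$, which converges absolutely for large $x$.

Fix $N>T/c$. In the formal series $\log Z_q(\Lambda)$, only clusters of total size at most $N$ contribute to the exponents below $T$. There are finitely many of these modulo translation, and each has $(1+o(1))|\Lambda|$ translates in a large cube $\Lambda$. Hence the coefficients $p_q(E)$, $E<T$, exist and are those of the sum over these finitely many clusters. Finally $a_q\le2e^{-cx}$, so the contours of size at most $N$ are stable for large $x$. The same finite sum then equals $P_q$ up to $e^{-cNx}$.
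\end{proof}

\section{Estimates beyond the exponential scale}\label{sec-flat}

For $\lambda>0$ and $R>1$ put
$$W_\lambda(R)=\Bigl\{\beta:\ |\Im\beta|<\frac{\pi}{2\lambda},\ \ \Re e^{\lambda\beta}>R\Bigr\}.$$
The map $\beta\mapsto\zeta=e^{\lambda\beta}$ sends this domain conformally onto the half-plane $\Re\zeta>R$. On $W_\lambda(R)$ we have $x>(\log R)/\lambda$. Moreover,
\begin{equation}\label{eq-nest}
W_{\kappa\lambda}(R^\kappa)\subset W_\lambda(R)\qquad\text{for }\kappa>1,
\end{equation}
because $\cos(\phi/\kappa)\ge(\cos\phi)^{1/\kappa}$ for $|\phi|<\pi/2$, by concavity of $\log\cos$. The aim of this section is the following result.

\begin{proposition}\label{prop-main}
There are $\lambda$ and $R$ such that $a_q=0$ on $W_\lambda(R)$ for every $q\in\D$.
\end{proposition}

\subsection{A lemma on almost holomorphic functions}

A bounded holomorphic function on a right half-plane that decays faster than every exponential is zero. We need a version for functions that are only close to holomorphic ones. It is a borderline form of the relative Watson lemma of Malgrange and Ramis \cite{MR}, and we prove it directly.

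\begin{lemma}\label{lem-watson}
Let $\kappa>1$, $\theta>0$ and $g(R)=R^\kappa\log R$. Let $u$ be a function on a right half-plane, and put $\eps(R)=\sup_{\Re\zeta>R}|u(\zeta)|$. Assume that
\begin{enumerate}
\item[(a)] $R^{-1}\log\eps(R)\to-\infty$ as $R\to\infty$;
\item[(b)] for every large $R$ there is a holomorphic function $F_R$ on $\Re\zeta>R$ such that $|u-F_R|\le e^{-\theta g(R)}$ there.
\end{enumerate}
Then there is $\theta'>0$ such that $\eps(R)\le e^{-\theta'g(R)}$ for all large $R$.
\end{lemma}

\begin{proof}
For large $R$ we have $|F_R|\le1$. For $s\ge0$ define
$$f_R(s)=\frac1{2\pi i}\int_{\Re\zeta=r}e^{s\zeta}F_R(\zeta)\,\frac{d\zeta}{\zeta^2}.$$
This does not depend on $r>R$, and
\begin{equation}\label{eq-laplace}
|f_R(s)|\le e^{sr}\sup_{\Re\zeta=r}|F_R|,\qquad F_R(\zeta)=\zeta^2\int_0^\infty e^{-s\zeta}f_R(s)\,ds\quad(\Re\zeta>R).
\end{equation}
Taking $r=2R$ gives $|f_R(s)|\le e^{2sR}(\eps(R)+e^{-\theta g(R)})$. By (a), $f_R(s)\to0$ as $R\to\infty$, for every fixed $s$. Taking $r=3R$ in both integrals gives
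$$|f_R(s)-f_{2R}(s)|\le2e^{3sR-\theta g(R)}.$$
We may therefore telescope:
$$|f_R(s)|\le2\sum_{n\ge0}\exp\bigl(3s\,2^nR-\theta g(2^nR)\bigr).$$

Put $s_0=\theta g(R)/(6R)$. Since $g(R)/R$ is increasing, for $s\le s_0$ each exponent is at most $-\theta g(2^nR)/2$. Thus $|f_R(s)|\le3e^{-\theta g(R)/2}$ for $s\le s_0$, if $R$ is large. For $s>s_0$ we use $|f_R(s)|\le e^{2sR}$. The second formula in \eqref{eq-laplace} now gives
$$|F_R(3R)|\le9R\bigl(e^{-\theta g(R)/2}+e^{-s_0R}\bigr)\le18R\,e^{-\theta g(R)/6}.$$

The hypotheses are unchanged by vertical translations, so the same bound holds on the whole line $\Re\zeta=3R$. As $F_R$ is bounded, it holds on $\Re\zeta\ge3R$ by the maximum principle. Hence $\eps(3R)\le19R\,e^{-\theta g(R)/6}$. Since $g(3R)=O(g(R))$, the lemma follows.
\end{proof}

\subsection{The first estimate}

Fix $q_0\in\D$. Define
$$u=(P_q-P_{q_0})_{q\in\D},\qquad b=\max\Bigl(0,\ \max_{j\notin\D}\Re(P_j-P_{q_0})\Bigr),$$
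with $b=0$ if $\D=\G$. We give $\C^\D$ the maximum norm, and apply results on scalar functions coordinatewise. For $q\in\D$ we have
\begin{equation}\label{eq-ab}
a_q\le b+2|u|.
\end{equation}
So Lemma \ref{lem-holo} has the following consequence.

\begin{quote}
$(*)$ If $b+2|u|\le1/N$ on an open set $U\subset\{x>x_0\}$, where $N\ge1$, then there is a holomorphic map $F:U\to\C^\D$ with $|u-F|\le2e^{-cNx}$.
\end{quote}

The dominant ground states all have the same series. By Lemma \ref{lem-expansion}, $u=O(e^{-Tx})$ for every $T$. Property $(*)$ improves this at once.

\begin{lemma}\label{lem-start}
For large $x$ we have $|u(\beta)|\le3\exp(-e^{cx}/20)$.
\end{lemma}

\begin{proof}
Fix $\beta_1$ with large real part $x_1$, and put $N=e^{cx_1}/20$. On the half-plane $x>x_1-1/c$ we have $b+2|u|\le6e^{-cx}\le1/N$. Let $F$ be given by $(*)$ on this half-plane. Then $|F|\le1$, and $F=O(e^{-cNx})$ as $x\to\infty$. Thus $e^{cN\beta}F$ is bounded. The maximum principle gives $|F(\beta)|\le e^{-cN(x-x_1+1/c)}$. So $|F(\beta_1)|\le e^{-N}$ and $|u(\beta_1)|\le3e^{-N}$.
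\end{proof}

\subsection{Passing the non-dominant ground states}

For $j\notin\D$, Lemma \ref{lem-expansion} gives numbers $b_j>0$ and $\rho\le E_j<E_j'$ such that
\begin{equation}\label{eq-level}
P_j-P_{q_0}=-b_je^{-E_j\beta}+O(e^{-E_j'x}).
\end{equation}
List the number $c/2$ and all the numbers $E_j$, $E_j'$ in increasing order, without repetition, as $c/2=\lambda_0<\dots<\lambda_m$. Put $\lambda_{m+1}=2\lambda_m$. For $0\le k\le m$ let
$$\kappa_k=\lambda_{k+1}/\lambda_k>1,\qquad\eps_k(R)=\sup_{W_{\lambda_k}(R)}|u|.$$

\begin{lemma}\label{lem-b}
For $0\le k\le m$ and large $R$, we have $b\le CR^{-\kappa_k}$ on $W_{\lambda_k}(R)$. Moreover, $b=0$ on $W_{\lambda_m}(R)$.
\end{lemma}

\begin{proof}
Let $\beta\in W_{\lambda_k}(R)$, so that $e^{-\lambda_{k+1}x}\le R^{-\kappa_k}$. There are three cases in \eqref{eq-level}.

If $E_j<\lambda_k$, the argument of $e^{-E_j\beta}$ is at most $\frac\pi2E_j/\lambda_k<\frac\pi2$ in absolute value. The first term then dominates, and the real part is negative for large $R$.

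If $E_j=\lambda_k$, the first term has negative real part. The error is $O(e^{-\lambda_{k+1}x})$, because $E_j'\ge\lambda_{k+1}$.

If $E_j>\lambda_k$, both terms are $O(e^{-\lambda_{k+1}x})$.

For $k=m$ only the first case occurs.
\end{proof}

\begin{lemma}\label{lem-ladder}
For $0\le k\le m$ there is $\theta_k>0$ such that
$$\eps_k(R)\le\exp(-\theta_kR^{\kappa_k}\log R)\qquad\text{for large }R.$$
\end{lemma}

\begin{proof}
We argue by induction on $k$, applying Lemma \ref{lem-watson} in the variable $\zeta=e^{\lambda_k\beta}$.

We first check (a). For $k=0$ it follows from Lemma \ref{lem-start}, since $e^{cx}>R^2$ on $W_{\lambda_0}(R)$. For $k\ge1$, the inclusion \eqref{eq-nest} and the induction hypothesis give
$$\eps_k(R)\le\eps_{k-1}\bigl(R^{1/\kappa_{k-1}}\bigr)\le\exp\Bigl(-\frac{\theta_{k-1}}{\kappa_{k-1}}R\log R\Bigr),$$
which implies (a). The logarithm is what allows this step.

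By (a) and Lemma \ref{lem-b}, $b+2|u|\le CR^{-\kappa_k}$ on $W_{\lambda_k}(R)$ for large $R$. Apply $(*)$ with $N=R^{\kappa_k}/C$. Since $x>(\log R)/\lambda_k$ on this domain, we obtain (b) with $\kappa=\kappa_k$.
\end{proof}

\subsection{Exact equality}

\begin{proof}[Proof of Proposition \ref{prop-main}]
We work in the variable $\zeta=e^{\lambda_m\beta}$ and write $\eps=\eps_m$. By Lemmas \ref{lem-b} and \ref{lem-ladder}, there is $R_0$ such that on $\Re\zeta>R_0$ we have $x>x_0$ and $b=0$, and such that $\eps(R)\le e^{-R^2}$ for $R\ge R_0$. By \eqref{eq-ab}, it suffices to find $R$ with $\eps(R)=0$.

We claim that for every large $N$ and every $R\in[R_0,\sqrt N]$,
\begin{equation}\label{eq-double}
\eps(R)\le\frac1{2N}\quad\Longrightarrow\quad\eps\bigl(R+N^{-1/4}\bigr)\le\frac1{4N}.
\end{equation}
Indeed, $(*)$ gives a holomorphic map $F$ on $\Re\zeta>R$ with $|u-F|\le e^{-N}$, and so $|F|\le1$. On $\Re\zeta\ge2\sqrt N$ we have $|F|\le\eps(\sqrt N)+e^{-N}\le2e^{-N}$. By the three lines theorem, for $\Re\zeta\ge R+N^{-1/4}$,
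$$|F(\zeta)|\le\bigl(2e^{-N}\bigr)^{N^{-1/4}/(2\sqrt N)}\le2e^{-N^{1/4}/2}.$$
This proves \eqref{eq-double}.

Take $N_0$ large and start from $R=\sqrt{N_0}/2$, where $\eps(R)\le e^{-N_0/4}\le1/(2N_0)$. Apply \eqref{eq-double} successively with $N=N_0,2N_0,4N_0,\dots$. The increments $N^{-1/4}$ add up to less than $\sqrt{N_0}/2$, so $R$ stays below $\sqrt{N_0}$. Hence $\eps(\sqrt{N_0})=0$.
\end{proof}

\section{End of the proof of Theorem A}\label{sec-end}

Let $\beta$ be real and large. By Proposition \ref{prop-main} and Lemma \ref{lem-stable}, all $q$-contours are stable for every $q\in\D$. By \eqref{eq-level}, $a_j>0$ for every $j\notin\D$. We now use two standard results of Pirogov--Sinai theory, valid for large real $\beta$.

First, if all $q$-contours are stable, the finite volume Gibbs measures with boundary condition $q$ converge to a Gibbs measure $\nu_{q,\beta}$ that is invariant under the translations of the lattice of cells. It satisfies
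$$\nu_{q,\beta}(\omega_0\ne q)\le\sum_{\gamma:\ 0\in V(\gamma)}K(\gamma)=O(e^{-c\beta}),$$
where the sum is over $q$-contours; see \cite{Za} and \cite[Chapter 7]{FV}.

Second, by Zahradn\'{\i}k's completeness theorem \cite{Za}, every Gibbs measure invariant under these translations is a convex combination of the measures $\nu_{q,\beta}$ for which the truncated pressure of $q$ is maximal. The precise form of the truncation plays no role here. Any truncation that leaves each fixed contour unchanged for large $\beta$ has the expansion of Lemma \ref{lem-expansion}, and so excludes the non-dominant ground states.

Return to the original lattice. The $\ell\Z^d$-invariant Gibbs measures are exactly the convex combinations of the $\nu_{q,\beta}$, $q\in\D$. Since $\nu_{q,\beta}\to\delta_q$, these measures are affinely independent for large $\beta$, and so they are the vertices of a simplex. A shift $\sigma^i$ permutes the vertices, and it sends $\nu_{q,\beta}$ to a measure close to $\delta_{\sigma^iq}$. Therefore $\D$ is invariant and $\sigma^i_*\nu_{q,\beta}=\nu_{\sigma^iq,\beta}$.

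The equilibrium states are the $\Z^d$-invariant Gibbs measures \cite[Theorem 4.2]{Ru}. They are thus the combinations whose coefficients are constant on orbits, and the ergodic ones are
$$\mu_{O,\beta}=\frac1{|O|}\sum_{q\in O}\nu_{q,\beta},\qquad O\subset\D\text{ an orbit}.$$
This proves the first two statements.

On the domain $W_\lambda(R)$ of Proposition \ref{prop-main}, Lemma \ref{lem-holo} applies to $q_0$ with every $N$. So $P_{q_0}$ is holomorphic there. For large real $\beta$, all $q_0$-contours are stable, and $P_{q_0}$ is the limit of $|\Lambda|^{-1}\log Z_{q_0}(\Lambda)$ along cubes. The pressure is therefore $\ell^{-d}P_{q_0}(\beta)$ plus a linear function of $\beta$. This proves the third statement. \qed

\section{Divergence without the Peierls condition}\label{sec-B}

We prove Theorem B; in this section $\beta$ is real. The idea is to create excitations of bounded energy and of sizes growing geometrically, which favour two phases in turn. The size is doubled by a signal bouncing inside a cone, a classical device in cellular automata. The resulting oscillation is that of a lacunary series of the type studied by Hardy \cite{Ha}.

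\subsection{The potential}

Consider a blank letter $\circ$, two \emph{seeds} $\tS,\tS'$, two letters $\tL,\tR$, and two \emph{arrows} $\triangleright,\triangleleft$. The following words are \emph{admissible}. Each of them, written on an interval $[l,r]$ of an otherwise blank row, has a successor in the next row.
\begin{itemize}
\item A single seed is followed by $\triangleright\tR\tR$ on $[l-1,r+1]$.
\item A word $\tL^a\triangleright\tR^b$ with $a\ge0$, $b\ge2$, or $\tL^a\triangleleft\tR^b$ with $a\ge2$, $b\ge0$, is followed by a word on $[l-1,r+1]$. The arrow moves three sites in its direction, with $\tL$'s on its left and $\tR$'s on its right. If it lands on an end of the new interval it is reversed, and we call this a \emph{left turn} or a \emph{right turn}, according to the end.
\item A word $\tR^b$ is followed by $\tR$'s on $[l+3,r+1]$, and a word $\tL^a$ by $\tL$'s on $[l-1,r-3]$. These intervals may be empty.
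\end{itemize}
The arrow produced by $\tS$ also counts as a left turn. The one produced by $\tS'$ does not.

The new letter at a site, and whether it is a turn, depend only on the window of eleven letters centred just below that site. This defines a local rule on the windows that occur in a row with one admissible word. On other windows the rule is undefined.

A site of a configuration on $\Z^2$ is a \emph{fault} if the rule is undefined there or prescribes a different letter. A \emph{left stop} is a fault with the letter $\tR$ where a left turn is prescribed. A \emph{right stop} is a fault with the letter $\tL$ where a right turn is prescribed.

We add one more letter $\bullet$, which is read as $\circ$ in all of the above. Each site also carries a \emph{label} in $\{0,1\}$. The potential $A$ is minus the energy per site, where the energies are:
\begin{itemize}
\item $1$ for each letter $\bullet$;
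\item $10$ for a seed above a blank window, for a left stop with label $0$, and for a right stop with label $1$;
\item $20$ for every other fault;
\item $30$ for each pair of horizontal or vertical neighbours with different labels.
\end{itemize}

\begin{lemma}
The ergodic maximizing measures are the Dirac measures at the six constant configurations with letter $\circ$, $\tL$ or $\tR$.
\end{lemma}

\begin{proof}
These configurations have zero energy. So a maximizing measure is carried by configurations with constant label, no $\bullet$ and no fault, and hence no seed. In such a configuration every window is in the domain of the rule.

A non-constant row without blanks consists of $\tL$'s, one arrow and $\tR$'s. By Poincar\'e recurrence this has probability zero. Again by recurrence, almost surely every non-constant row consists of finite words separated by blanks. These words are admissible and at least ten blanks apart, so they evolve independently. Constant rows are reproduced by the rule.

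Let $g_n$ and $f_n$ be the densities of words of length $n$ with and without an arrow. A word with an arrow has a successor with an arrow, longer by $2$. A word without an arrow has a predecessor without an arrow, longer by $2$. By vertical invariance, $g_{n+2}\ge g_n$ and $f_{n+2}\ge f_n$. Both sequences are summable, so they vanish. Hence all rows are constant, and each equals the row below it.
\end{proof}

\subsection{The effect of one label}

Fix a large square $\Lambda$, with blanks and label $0$ outside, and fix the labels $s$ in $\Lambda$. Summing over the choice between $\circ$ and $\bullet$ gives a factor $e^\eta$ at each blank site, where
$$\eta=\log(1+e^{-\beta})\sim e^{-\beta}.$$
Link two non-blank sites if they are at distance at most $10$. A linked component, with its letters, is a \emph{polymer}. Two polymers are compatible if they are not linked. The energy of the faults is additive over polymers. So the partition function with labels $s$ is
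\begin{equation}\label{eq-labels}
e^{\eta|\Lambda|}\,e^{-30\beta\,w(s)}\,Y(s),\qquad Y(s)=\sum\prod_\gamma k_s(\gamma),\qquad k_s(\gamma)=e^{-\beta E_s(\gamma)-\eta|\gamma|}.
\end{equation}
Here $w(s)$ counts the neighbouring pairs with different labels, $E_s(\gamma)$ is the energy of the faults of $\gamma$, and the sum is over compatible families in $\Lambda$.

\begin{lemma}\label{lem-count}
Uniformly in $s$ and $\Lambda$, the polymers containing a given site have total weight $O(e^{-8\beta})$. Those among them with energy at least $30$ have total weight $O(e^{-24\beta})$.
\end{lemma}

\begin{proof}
A polymer is determined, row by row from the bottom, by the positions of its faults and the letters there. There is a walk of length at most $C|\gamma|$ that starts at the given site and visits all the faults. If there are $j$ faults, the displacements $v_1,\dots,v_j$ between them, in the order of the walk, satisfy $\sum|v_i|\le C|\gamma|$. Hence the sum of $e^{-\eta|\gamma|}$ over the polymers with $j$ faults is at most
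$$\Bigl(7\sum_{v\in\Z^2}e^{-\eta|v|/C}\Bigr)^j\le(C'e^{2\beta})^j.$$
Every polymer has a fault, and every fault costs at least $10$. Summing over $j$ gives both bounds.
\end{proof}

Starting from a seed at time $0$, the word at time $t$ has length $2t+1$. The turns occur at the times $2^k$, on the left for even $k$ and on the right for odd $k$. If there is a stop at time $2^k$, the word then shrinks by two letters per step and disappears. We call the resulting polymer a \emph{kite} of order $k$. It has two faults, and its size is
$$n_k=(2^k+1)^2+4^k.$$
Up to translation there is one kite of order $0$, and there are two kites of each order $k\ge1$. Put
$$h(\eta)=e^{-\eta n_0}+2\sum_{k\ge1}(-1)^ke^{-\eta n_k}.$$

\begin{lemma}\label{lem-flip}
Let $s$ and $s'$ differ only at $z$, with $s_z=0$ and $s'_z=1$. If the distance from $z$ to the complement of $\Lambda$ exceeds a number depending only on $\beta$, then
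$$\log\frac{Y(s)}{Y(s')}=e^{-20\beta}\bigl(h(\eta)+O(e^{-4\beta})\bigr),$$
uniformly in $s$, $z$ and $\Lambda$.
\end{lemma}

\begin{proof}
Only the polymers with a stop at $z$ change weight, and they are pairwise incompatible. Let $Y_*$ be the partition function without them. Then
$$Y(s)/Y_*=1+\sum_\gamma k_s(\gamma)\,\pi(\gamma),$$
where $\gamma$ runs over these polymers and $\pi(\gamma)$ is the probability, in the gas defining $Y_*$, that all polymers present are compatible with $\gamma$. A polymer is present with probability at most its weight. So Lemma \ref{lem-count} gives $1\ge\pi(\gamma)\ge1-C|\gamma|e^{-8\beta}$.

The terms with energy at least $30$ contribute $O(e^{-24\beta})$. The lowest row of a polymer consists of faults and contains no stop. Hence, in a term with energy less than $30$, the only faults are one seed and a left stop at $z$. These terms are the kites of even order.

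Replacing $\pi$ by $1$ for the kites produces an error at most $Ce^{-28\beta}\sum_kn_ke^{-\eta n_k}=O(e^{-27\beta})$. If $z$ is far enough from the boundary, the kites that do not fit in $\Lambda$ weigh less than $e^{-24\beta}$. The same computation for $s'$ gives the kites of odd order. Both sums are $O(\beta e^{-20\beta})$, so we may take logarithms and subtract.
\end{proof}

\subsection{End of the proof of Theorem B}

We have $h(\eta)=\eta\int_0^\infty e^{-\eta t}\chi_0(t)\,dt$, where $\chi_0=(-1)^k$ on $[n_k,n_{k+1})$ for $k\ge0$, and $\chi_0=0$ below $n_0$. Let $\chi=(-1)^k$ on $[2\cdot4^k,2\cdot4^{k+1})$ for $k\in\Z$. Since $n_k/4^k\to2$, dominated convergence gives
$$(-1)^nh(4^{-n}y)\longrightarrow y\int_0^\infty e^{-yt}\chi(t)\,dt\qquad(y>0).$$
The Laplace transform is injective, so this limit is non-zero for some $y$. Hence there are $\delta>0$ and two sequences of values of $\beta$ tending to infinity, with $h\ge2\delta$ along the first and $h\le-2\delta$ along the second.

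Take a large $\beta$ in the first sequence, and put $\xi=\delta e^{-20\beta}$. Change the labels one at a time. Lemma \ref{lem-flip} applies except at $o(|\Lambda|)$ sites, and at each of these the change multiplies $Y$ by at most $e^{10\beta}$. Therefore
$$Y(s)\,e^{\xi\#\{z:\ s_z=1\}}\le Y(0)\,e^{o(|\Lambda|)}.$$
Counting only horizontal pairs shows that $\sum_se^{-30\beta w(s)}\le(1+e^{-30\beta})^{|\Lambda|}e^{o(|\Lambda|)}$. By \eqref{eq-labels}, adding $\xi\mathbf 1_{\{s_0=1\}}$ to $\beta A$ increases the pressure by at most $e^{-30\beta}$. By the variational principle, every equilibrium state $\mu$ of $\beta A$ satisfies
$$\mu(s_0=1)\le e^{-30\beta}/\xi=e^{-10\beta}/\delta.$$
Along the second sequence the same argument, with the labels exchanged, gives $\mu(s_0=0)\le e^{-10\beta}/\delta$. So no family of equilibrium states converges. \qed

\section{Undecidability of the selection}\label{sec-C}

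We prove Theorem C. Consider a finite set of Wang tiles containing a \emph{blank} tile, whose four sides have the same colour. A \emph{finite tiling} is a valid tiling of $\Z^2$ with a finite, non-zero number of non-blank tiles. Kari \cite{Ka} proved that the existence of a finite tiling is undecidable. We construct a potential in which invalid patterns contribute exactly equally to the two phases.

In this section, edges and components refer to horizontal and vertical neighbours. Each site $z$ carries a label in $\{0,1\}$, a tile and a spin $m_z=\pm1$. Each edge carries a spin $\pm1$, stored at its left or lower endpoint. Let $\chi_z$ be the product of the spins of the four edges at $z$.

A site is \emph{occupied} if its tile is not blank. It is \emph{good} if it is occupied, has label $0$, and its tile matches those of its four neighbours. An edge is \emph{inner} if both its endpoints are occupied. Let $A$ be minus the energy per site, where each of the following costs $1$:
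\begin{itemize}
\item an occupied site;
\item an edge whose endpoints have different labels;
\item an edge that is not inner and has spin $-1$;
\item a good site with $\chi_z=-1$;
\item a site that is not good and has $m_z=-1$.
\end{itemize}
Then $\Sigma_{\max}(A)$ consists of two fixed points, with blank tiles, all spins $+1$, and label $0$ or $1$. So Theorem A applies. Let $Z_0$ and $Z_1$ be the partition functions of a square $\Lambda$ with these two boundary conditions.

Fix the tiles and the labels, and put $\theta=\tanh(\beta/2)$. Summing over $m_z$ gives the factor $(1+e^{-\beta})(1+\theta\chi_z)$ at a good site, and $1+e^{-\beta}$ at any other site. Expand the product of the factors $1+\theta\chi_z$ and sum over the edge spins. The spin of an inner edge has mean $0$. The spin of any other edge has mean $\theta$, or $1$ if it is fixed by the boundary condition. So a set of good sites contributes only if it is a union of components of the occupied set. The sum over all spins is therefore a factor independent of the labels, times
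\begin{equation}\label{eq-good}
\prod_B\bigl(1+\theta^{n(B)}\bigr).
\end{equation}
Here $B$ runs over the components of the occupied set that consist entirely of good sites, and the $n(B)$ are positive integers. Any such component, surrounded by blanks, is a finite tiling.

If there is no finite tiling, \eqref{eq-good} is always $1$. Exchanging the two labels then gives $Z_0=Z_1$. Hence $\widehat P_0=\widehat P_1$, and both fixed points are selected.

Otherwise, let $n$ be the least number of occupied sites in a finite tiling. Compare $Z_0$ and $Z_1$ term by term, after exchanging the labels. Terms with fewer than $n$ occupied sites cancel. Terms with more than $n$ occupied sites, or with $n$ occupied sites and non-constant labels, are of order at least $n+1$ in $e^{-\beta}$. Among the remaining terms, only the minimal finite tilings fail to cancel. Each contributes a positive integer to the coefficient of $e^{-n\beta}$ in $Z_0-Z_1$, and there are at least $(1-o(1))|\Lambda|$ of them. Hence $p_0(E)=p_1(E)$ for $E<n$, and $p_0(n)>p_1(n)$. Only the fixed point with label $0$ is selected.

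The potential is computed from the tile set, so Theorem C follows from Kari's theorem. \qed

\begin{thebibliography}{99}

\bibitem{BLL} A. T. Baraviera, R. Leplaideur and A. O. Lopes, Selection of measures for a potential with two maxima at the zero temperature limit, arXiv:1004.2848.

\bibitem{BBDT} S. Barbieri, R. Bissacot, G. Dalle Vedove and Ph. Thieullen, Zero-temperature chaos in bidimensional models with finite-range potentials, \emph{Adv. Math.} 457 (2024).

\bibitem{BGT} R. Bissacot, E. Garibaldi and Ph. Thieullen, Zero-temperature phase diagram for double-well type potentials in the summable variation class, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem{BI} C. Borgs and J. Z. Imbrie, A unified approach to phase diagrams in field theory and statistical mechanics, \emph{Comm. Math. Phys.} 123 (1989).

\bibitem{Br} J. Br\'emont, Gibbs measures at temperature zero, \emph{Nonlinearity} 16 (2003).

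\bibitem{BS} J. Bricmont and J. Slawny, Phase transitions in systems with a finite number of dominant ground states, \emph{J. Stat. Phys.} 54 (1989).

\bibitem{CGU} J.-R. Chazottes, J.-M. Gambaudo and E. Ugalde, Zero-temperature limit of one-dimensional Gibbs states via renormalization: the case of locally constant potentials, \emph{Ergodic Theory Dynam. Systems} 31 (2011).

\bibitem{CH} J.-R. Chazottes and M. Hochman, On the zero-temperature limit of Gibbs states, \emph{Comm. Math. Phys.} 297 (2010).

\bibitem{CS} J.-R. Chazottes and M. Shinoda, On the absence of zero-temperature limit of equilibrium states for finite-range interactions on the lattice $\Z^2$, preprint (2020).

\bibitem{CR} D. Coronel and J. Rivera-Letelier, Sensitive dependence of Gibbs measures at low temperatures, \emph{J. Stat. Phys.} 160 (2015).

\bibitem{ER} A. C. D. van Enter and W. M. Ruszel, Chaotic temperature dependence at zero temperature, \emph{J. Stat. Phys.} 127 (2007).

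\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GST} L. Gayral, M. Sablik and S. Taati, Characterisation of the set of ground states of uniformly chaotic finite-range lattice models, arXiv:2302.07326.

\bibitem{Ha} G. H. Hardy, On certain oscillating series, \emph{Quart. J. Pure Appl. Math.} 38 (1907).

\bibitem{HS} W. Holszty\'nski and J. Slawny, Peierls condition and number of ground states, \emph{Comm. Math. Phys.} 61 (1978).

\bibitem{Is} S. N. Isakov, Nonanalytic features of the first order phase transition in the Ising model, \emph{Comm. Math. Phys.} 95 (1984).

\bibitem{JP} O. Jenkinson and M. Pollicott, An elementary proof of Br\'emont's theorem on the convergence of equilibrium measures at temperature zero, arXiv:2610.19990.

\bibitem{Ka} J. Kari, Reversibility and surjectivity problems of cellular automata, \emph{J. Comput. System Sci.} 48 (1994).

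\bibitem{KP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986).

\bibitem{Le} R. Leplaideur, A dynamical proof for the convergence of Gibbs measures at temperature zero, \emph{Nonlinearity} 18 (2005).

\bibitem{MR} B. Malgrange and J.-P. Ramis, Fonctions multisommables, \emph{Ann. Inst. Fourier} 42 (1992).

\bibitem{Pe} E. A. Pechersky, The Peierls condition (or GPS condition) is not always satisfied, \emph{Selecta Math. Soviet.} 3 (1983/84).

\bibitem{PS} S. A. Pirogov and Ya. G. Sinai, Phase diagrams of classical lattice systems, \emph{Theoret. and Math. Phys.} 25 (1975) and 26 (1976).

\bibitem{Ru} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Sl} J. Slawny, Low-temperature properties of classical lattice systems: phase transitions and phase diagrams, in \emph{Phase Transitions and Critical Phenomena}, vol. 11, Academic Press, 1987.

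\bibitem{Za} M. Zahradn\'{\i}k, An alternate version of Pirogov--Sinai theory, \emph{Comm. Math. Phys.} 93 (1984).

\end{thebibliography}

\end{document}
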